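\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{example}{Example}[section]
\newtheorem{note}[example]{Note}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bj}{{\bf j}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\G}{\mathcal G}
\newcommand{\Sh}{\mathcal S}
\newcommand{\AK}{\mathcal H}
\newcommand{\Ha}{\hat H}
\newcommand{\JS}{{\rm JS}}
\newcommand{\ch}{{\rm ch}\,}
\newcommand{\Proof}{\noindent{\it Proof: }}
\newcommand{\cqfd}{\hfill$\Box$\bigskip}
\newcommand{\exend}{\hfill$\diamond$}

\begin{document}

\title{\bf A direct solution of the Jantzen-Seitz problem\\
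for Ariki-Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foda, Leclerc, Okado, Thibon and Welsh determined which simple modules of an
Ariki-Koike algebra at an $n$th root of unity remain simple under restriction.
They also proved that the modules satisfying a generalised Jantzen-Seitz
condition are counted by branching functions of $A_{n-1}^{(1)}$. Their proof
rests on Ariki's theorem, on global and crystal bases, and on paths.

We give a short proof which needs none of these. It works with formal
characters in the shuffle algebra, where restriction is a derivation and the
signature rule comes from products of $2\times2$ minors. The symmetry between
the parameters and the Jantzen-Seitz conditions is induced by an automorphism
of the affine Hecke algebra.
\end{abstract}

\section{Introduction}

In 1992, Jantzen and Seitz \cite{JS} studied the simple modular representations
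of a symmetric group which stay simple over the next smaller one. The same
question makes sense for the algebras of Ariki and Koike \cite{AK}. Fix
$n\ge2$, put $\zeta=\exp(2\pi\sqrt{-1}/n)$ and $I=\Z/n\Z$, and let
$\bi=(i_r)\in\N^I$ be nonzero. The Ariki-Koike algebra $\AK_m(\bi)$ is the
quotient of the affine Hecke algebra $\Ha_m$ with parameter $\zeta$ by the
relation $\prod_r(y_1-\zeta^r)^{i_r}=0$. The restriction of a module $D$ to
$\AK_{m-1}(\bi)$ is the direct sum of the generalised eigenspaces
$D{\downarrow}_r$ of $y_m$ for the eigenvalues $\zeta^r$. Given $\bj\in\N^I$, a
simple module $D$ is said to satisfy $\JS(\bj)$ if
$$
D{\downarrow}_r^{\,j_r+1}=0,\qquad(r\in I).
$$

Foda, Leclerc, Okado, Thibon and Welsh \cite{FLOTW} described these modules by
multipartitions, and proved that
$$
\sum_{D\in\JS(\bj)}z^{\deg D}=\sum_\La b^\La_{\La_\bj,\La_\bi}(z).
$$
Here $\La_\bi=\sum_r i_r\La_r$, and the right-hand side is a sum of branching
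functions of the $A_{n-1}^{(1)}$-module $V(\La_\bj)\otimes V(\La_\bi)$. They
constructed a bijection exchanging the roles of $\bi$ and $\bj$, and deduced an
explicit test for simplicity of the restriction. These results are Theorem~3.8
and Corollary~3.11 of \cite{FLOTW}, together with the combinatorial
Theorems~2.23 and~2.26. We reprove all of them (Theorems~\ref{BIJ}, \ref{ONE}
and~\ref{MAIN}).

The original argument combines Ariki's theorem \cite{Ar}, whose proof is
geometric, with Kashiwara's global bases \cite{Ka} and the crystals and paths of
\cite{JMMO}. Later work offers other routes. Grojnowski \cite{Gr} removed the
geometry by constructing an action of the whole affine algebra on Grothendieck
groups and identifying the resulting crystal. This yields the counting formula,
but no explicit labels. Labels can be supplied by the crystal of aperiodic
multisegments, computed in \cite{LTV} by means of Hall algebras, and compared
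with modules and multipartitions in \cite{AJL,JL}; for generic parameter see
\cite{Va}. Droschl \cite{Dr} obtained the classification by multisegments and
the signature rule without geometry, within the modular representation theory of
$p$-adic $GL_m$.

We use none of these results. The classification follows by comparing two
bounds for the number of simple modules: one word for each aperiodic
multisegment gives a lower bound, and the Serre relations give an equal upper
bound. The signature rule follows by replacing each cancelled pair of segments
by a $2\times2$ minor, which restriction annihilates. The branching functions
are then read off from the presentation of $V(\La)$. The only facts taken for
granted are the basis and centre of $\Ha_m$, the structure of the coinvariant
algebra of the symmetric group, and four standard results from Kac's book
\cite{Kac}. The intermediate statements are essentially known, and their
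sources are indicated as we go. Our contribution is this short way through them.

The paper has two parts. Section~2 is combinatorial. It introduces signatures
(2.1), translates multipartitions into multisegments (2.2), deduces the
bijection $\sharp$ (2.3), and constructs the words and the minors (2.4).
Section~3 recalls the affine Hecke algebra (3.1), determines its simple modules
(3.2), and solves the Jantzen-Seitz problem (3.3). Section~3.4, on which nothing
else depends, checks that our labels are those of \cite{FLOTW}.

\section{Combinatorics of multisegments}

\subsection{Signatures}

The {\em content} of a word $r_1\cdots r_m$ in the alphabet $I$ is the sum of
simple roots $\alpha_{r_1}+\cdots+\alpha_{r_m}$, and its {\em mirror image} is
$\sharp(r_1\cdots r_m)=(-r_m)\cdots(-r_1)$. A {\em segment} is a nonempty word
in which each letter exceeds the previous one by $1$. The segment of length $k$
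beginning with $r$ is written $[r;k)$, and the one ending with $r$ is written
$(k;r]$. A {\em multisegment} $\psi$ is a finite multiset of segments, and
$\psi_\sigma$ is the multiplicity of $\sigma$ in it. The content and $\sharp$
extend to multisegments. We call $\psi$ {\em aperiodic} if, for every $k$, one
of the $n$ segments of length $k$ is absent from it.

Fix $r\in I$. The {\em $r$-signature} of $\psi$ is the word
$$
\cdots A_0A_0\ \ R_1\cdots R_1\,A_1\cdots A_1\ \
R_2\cdots R_2\,A_2\cdots A_2\ \ \cdots
$$
with one $R_k$ for each copy of $(k;r]$ and one $A_k$ for each copy of
$(k;r-1]$. The letters $A_0$ stand for an unlimited supply of empty segments.
Cancel adjacent pairs $RA$ as long as possible. The number of surviving $R$'s is
the largest excess of $R$'s over $A$'s in a suffix, namely
\begin{equation}\label{EPS}
\eps_r(\psi)=\max_{k\ge1}\ \sum_{h\ge k}\bigl(\psi_{(h;r]}-\psi_{(h;r-1]}\bigr).
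\end{equation}
Let $E_r\psi$ be obtained by deleting the last letter of each segment whose $R$
survives. This is the rule of \cite{LTV}.

\begin{lemma}\label{SIG}
The signatures of $\psi$ and $E_r\psi$ have the same cancelled pairs, and $\psi$
is determined by $E_r\psi$ and $\eps_r(\psi)$. If $\psi$ is aperiodic, then so
is $E_r\psi$.
\end{lemma}
\Proof
An $R$ standing immediately before a surviving $R$ also survives. So the
survivors among the $R_k$ are the leftmost ones, and the signature of $E_r\psi$
arises by turning them into $A_{k-1}$ in place. No cancelled pair encloses a
survivor. Hence the pairs are unchanged, and the new letters are recognised as
the last $\eps_r(\psi)$ surviving $A$'s.

The only segment of length $k$ which $E_r$ can create is $(k;r-1]$. If it is
created and was absent from $\psi$, then the letters $R_k$ immediately precede a
surviving $R_{k+1}$. They all survive, so $(k;r]$ is absent from $E_r\psi$.
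\cqfd

\subsection{Cylindrical multipartitions}

Write $\La_\bi=\La_{v_0}+\cdots+\La_{v_{l-1}}$ with
$0\le v_0\le\cdots\le v_{l-1}<n$, and let
$\bl=(\lambda^{(0)},\ldots,\lambda^{(l-1)})$ be a multipartition. Extend these
data to all $t\in\Z$ by $v_{t+l}=v_t+n$ and $\lambda^{(t+l)}=\lambda^{(t)}$.
The node in row $a$ and column $k$ of $\lambda^{(t)}$ lies on the
{\em diagonal} $v_t+k-a$, whose residue modulo $n$ is its {\em colour}. Reading
the nonempty rows of $\lambda^{(0)},\ldots,\lambda^{(l-1)}$ as words in the
colours gives a multisegment $\psi(\bl)$.

For $c\le v_t$, let {\em row $(t,c)$} be the row of $\lambda^{(t)}$, possibly
empty, which starts on the diagonal $c$. One calls $\bl$ {\em cylindrical} if
row $(t,c)$ is always at least as long as row $(t+1,c)$, that is, if
$\lambda^{(t)}_a\ge\lambda^{(t+1)}_{a+v_{t+1}-v_t}$. Let $\Y(\La_\bi)$ be the
set of cylindrical $\bl$ with $\psi(\bl)$ aperiodic. In level one, this is the
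set of $n$-regular partitions.

List the addable and removable nodes of colour $r$ of
$\lambda^{(0)},\ldots,\lambda^{(l-1)}$ by increasing diagonal, and on equal
diagonals by decreasing $t$. Write $A$ or $R$ for each, and cancel pairs $RA$ as
before. The surviving removable nodes are called {\em normal}, and deleting them
gives a multipartition $E_r\bl$. Let $\Y(\La_\bj,\La_\bi)$ be the set of
$\bl\in\Y(\La_\bi)$ having at most $j_r$ normal nodes of colour $r$, for all $r$.

The next proposition is contained, for aperiodic $\psi$, in \cite{AJL,JL}, where
it is a statement about crystal embeddings. The integers $J(c,k)$ in our proof
are a variant of those in Appendix~A of \cite{FLOTW}.

\begin{proposition}\label{CYL}
{\rm (i)} The map $\bl\mapsto\psi(\bl)$ is a bijection from the cylindrical
multipartitions onto the multisegments $\psi$ such that
$\eps_{-r}(\sharp\psi)\le i_r$ for all $r$.

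{\rm (ii)} A cylindrical $\bl$ has $\eps_r(\psi(\bl))$ normal nodes of colour
$r$. Moreover $E_r\bl$ is cylindrical, and $\psi(E_r\bl)=E_r\psi(\bl)$.
\end{proposition}
\Proof
(i) For $c\in\Z$ and $k\ge1$, put
$$
J(c,\infty)=\max\{t\mid v_t<c\},\qquad
J(c,k)=J(c,\infty)+\sum_{h\ge k}\psi_{[c;h)}.
$$
For fixed $c$, the rows $(t,c)$ with $t>J(c,\infty)$ represent exactly once each
row of $\bl$ starting with the colour $c\bmod n$. So $\bl$ is cylindrical with
$\psi(\bl)=\psi$ if and only if these rows are the segments of $\psi$ beginning
with $c$, in order of decreasing length. In other words,
\begin{equation}\label{ROWS}
\mbox{row $(t,c)$ has length $\ge k$}\iff t\le J(c,k).
\end{equation}
For any $\psi$, this defines row lengths invariant under
$(t,c)\mapsto(t+l,c+n)$. They form partitions exactly when $J(c,k)\le J(c+1,k)$
for all $c$ and $k$. Since $J(c+1,\infty)-J(c,\infty)=i_c$, this condition reads
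$\sum_{h\ge k}(\psi_{[c;h)}-\psi_{[c+1;h)})\le i_c$. By (\ref{EPS}), it says
that $\eps_{-c}(\sharp\psi)\le i_c$.

(ii) Regard $r$ as an integer, and use the periodicity to move every addable or
removable node of colour $r$ to the diagonal $r$. The nodes are then listed by
decreasing $t$. Given $k\ge1$, put $c=r+1-k$ and
$$
J_1=J(c,k),\quad J_2=J(c,k+1),\quad J_3=J(c-1,k),\quad J_4=J(c-1,k+1).
$$
By (\ref{ROWS}), the $k$th node of row $(t,c)$ is removable if and only if
$\max(J_2,J_3)<t\le J_1$. Likewise the $(k+1)$th node of row $(t,c-1)$ is
addable if and only if $J_4<t\le\min(J_2,J_3)$. Now $J_4$ for $k$ is $J_1$ for
$k+1$. Hence the list for $\bl$ consists of some addable nodes in the first
column, followed for $k=1,2,\ldots$ by the blocks
$$
R_k^{\,J_1-\max(J_2,J_3)}\,A_k^{\,\min(J_2,J_3)-J_4}.
$$
The signature of $\psi(\bl)$ has the blocks $R_k^{J_1-J_2}A_k^{J_3-J_4}$, which
reduce to the former ones on cancelling $\max(J_2,J_3)-J_2$ pairs. So equally
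many $R_k$ survive in both. They are the leftmost of their block, so deleting
these nodes just lowers $J(c,k)$ in (\ref{ROWS}), and $E_r\bl$ is cylindrical.
\cqfd

\subsection{The bijection $\sharp$ and the case of level one}

By Proposition~\ref{CYL}, the set $\Y(\La_\bj,\La_\bi)$ is identified with the
set of aperiodic $\psi$ satisfying
\begin{equation}\label{TWO}
\eps_r(\psi)\le j_r,\qquad\eps_{-r}(\sharp\psi)\le i_r,\qquad(r\in I).
\end{equation}
Put $(\sharp\bi)_r=i_{-r}$. The system (\ref{TWO}) is unchanged when
$(\psi,\bi,\bj)$ is replaced by $(\sharp\psi,\sharp\bj,\sharp\bi)$. This proves:

\begin{theorem}\label{BIJ}
Let $\bj\ne0$. For each $\bl\in\Y(\La_\bj,\La_\bi)$ there is a unique
$\sharp\bl\in\Y(\La_{\sharp\bi},\La_{\sharp\bj})$ whose rows are the mirror
images of those of $\bl$. The map $\bl\mapsto\sharp\bl$ is a bijection between
these two sets.\hfill$\Box$
\end{theorem}

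\begin{theorem}\label{ONE}
Let $\bl\in\Y(\La_\bi)$ and $u\in I$. Let $\underline\lambda$ be the partition
formed by all the parts of $\bl$, with colour $-u$ on its main diagonal. Then
$\bl\in\Y(\La_u,\La_\bi)$ if and only if $\underline\lambda$ is $n$-regular and,
for all $k$ and $r$, it has as many rows of length $k$ beginning with $r$ as
$\bl$ has rows of length $k$ ending with $-r$.
\end{theorem}
\Proof
By Proposition~\ref{CYL}(i) for the weight $\La_{-u}$, the inequalities
$\eps_r(\psi(\bl))\le\delta_{ru}$ hold if and only if
$\sharp\psi(\bl)=\psi(\mu)$ for some $\mu\in\Y(\La_{-u})$. Comparing lengths,
$\mu$ can only be $\underline\lambda$.
\cqfd

\subsection{Words and minors}

Let $\Sh$ be the $\C$-vector space on the words in $I$, made into a commutative
algebra by the shuffle product. The map $\sharp$ is an automorphism of $\Sh$.
Let $e_r$ be the operator which deletes the last letter of a word if it is $r$,
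and kills the word otherwise. It is a derivation of $\Sh$. For $x\ne0$, let
$\eps_r(x)$ be the greatest $a$ with $e_r^ax\ne0$, and put $E_rx=e_r^ax/a!$ for
this $a$.

Call a linearly independent set $B\subset\Sh$ {\em $r$-good} if $E_rB\subset B$
and each $b\in B$ is determined by $\eps_r(b)$ and $E_rb$. This is a weak form
of the perfect bases of \cite{BK}.

\begin{lemma}\label{GOOD}
Let $x\ne0$ be a linear combination of elements of an $r$-good set. Then
$\eps_r(x)$ is the maximum of $\eps_r(b)$ over the $b$ occurring in $x$, and
$E_rb$ occurs in $E_rx$ whenever $b$ attains this maximum.
\end{lemma}
\Proof
If $a$ is the maximum, then $e_r^a/a!$ sends the $b$ attaining it to distinct
elements of the set, and kills the others.
\cqfd

Let $x_\psi\in\Sh$ be the product of the segments of $\psi$. Let $N_{r,k}(\psi)$
be the number of letters $r$ standing in positions $\ge k$ of their segments.
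Equivalently, it counts the occurrences of $(k;r]$ as a factor. These numbers
determine $\psi$, since
$\psi_{(k;r]}=N_{r,k}-N_{r,k+1}-N_{r+1,k+1}+N_{r+1,k+2}$. Write $\chi\le\psi$ if
the contents agree and $N_{r,k}(\chi)\le N_{r,k}(\psi)$ for all $r,k$. This
partial order is invariant under $\sharp$ and compatible with unions.

The words in the next lemma are adapted from the monomial bases of
\cite{Ri,DD,Ja}.

\begin{lemma}\label{WORD}
For each aperiodic $\psi$ there is a word $w(\psi)$ which occurs in $x_\psi$,
and occurs in $x_\chi$ only if $\chi\le\psi$.
\end{lemma}
\Proof
We use induction on the number of letters, starting from the empty word. By
aperiodicity there is an $r$ such that, among the longest segments of $\psi$,
one ends with $r$ and none ends with $r-1$. Let $h$ be the greatest length of a
segment of $\psi$ ending with $r-1$, or $0$ if there is none. Let $a\ge1$ be the
number of segments of length $>h$ ending with $r$, and delete their last letters
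to get $\bar\psi$. Then $\bar\psi$ contains no $(k;r]$ with $k>h$, and its
segments of length $\le h$ all occur in $\psi$. So it is aperiodic. The word
$w(\psi)=w(\bar\psi)\,r^a$ occurs in $x_\psi$.

Suppose that it occurs in $x_\chi$. Its last $a$ letters end $a$ different
segments of $\chi$. Deleting them gives a $\bar\chi$ such that $w(\bar\psi)$
occurs in $x_{\bar\chi}$, whence $\bar\chi\le\bar\psi$. Therefore
\begin{align*}
N_{s,k}(\chi)&=N_{s,k}(\bar\chi)\le N_{s,k}(\bar\psi)=N_{s,k}(\psi),
&&(s\ne r),\\
N_{r,k}(\chi)&\le N_{r,k}(\bar\chi)+a\le N_{r,k}(\bar\psi)+a=N_{r,k}(\psi),
&&(k\le h+1),\\
N_{r,k}(\chi)&\le N_{r-1,k-1}(\chi)\le N_{r-1,k-1}(\psi)=N_{r,k}(\psi),
&&(k>h+1).
\end{align*}
The last line uses the first, and the fact that in $\psi$ every letter $r-1$ in
a position $>h$ is followed by $r$.
\cqfd

Now fix $r$. A cancelled pair $R_hA_k$ of the $r$-signature has $h\le k$. Define
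$z_\psi\in\Sh$ by replacing in $x_\psi$, for each such pair, the factor
$(h;r]\cdot(k;r-1]$ by the minor
\begin{equation}\label{MINOR}
(h;r]\cdot(k;r-1]\ -\ (h-1;r-1]\cdot(k+1;r],
\end{equation}
where the empty segment is read as $1$. Such expressions go back to Zelevinsky's
description of the product of two linked segments \cite{Ze}.

\begin{lemma}\label{MIN}
The difference $z_\psi-x_\psi$ is a combination of the $x_\chi$ with
$\chi>\psi$. If $a=\eps_r(\psi)$, then $e_r^az_\psi=a!\,z_{E_r\psi}$ and
$e_r^{a+1}z_\psi=0$.
\end{lemma}
\Proof
The second term of (\ref{MINOR}) arises from the first by moving a letter $r$
from position $h$ to position $k+1>h$. This gives the first claim. The
derivation $e_r$ kills (\ref{MINOR}), since it sends both products to
$(h-1;r-1]\cdot(k;r-1]$. It also kills every segment not ending with $r$. The
remaining factors of $z_\psi$ are the $a$ segments with a surviving $R$, and
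each is killed by $e_r^2$. Now apply the Leibniz rule and Lemma~\ref{SIG}.
\cqfd

\begin{example}\rm
Take $n=2$, $\La_\bi=2\La_0$ and $\bl=((3),(2))$, so that $\psi=\{010,01\}$.
Apart from the $A_0$, the $0$-signature is $A_2R_3$ and the $1$-signature is
$R_2A_3$. Thus $\bl\in\Y(\La_0,2\La_0)$, and $\sharp\psi=\{010,10\}$ is the set
of rows of $\underline\lambda=(3,2)$. We have $w(\psi)=00110$. For $r=1$, the
element $z_\psi=(01)\cdot(010)-(0)\cdot(0101)$ is killed by $e_1$.\exend
\end{example}

\section{Ariki-Koike algebras}

\subsection{Affine Hecke algebras}

The algebra $\Ha_m$ is generated by $T_1,\ldots,T_{m-1}$, which satisfy the
braid relations and $(T_k-\zeta)(T_k+1)=0$, and by commuting invertible elements
$y_1,\ldots,y_m$ with $T_ky_kT_k=\zeta y_{k+1}$ and $T_ky_h=y_hT_k$ for
$h\ne k,k+1$. The $T_w$ form a basis over $\C[y_1^{\pm1},\ldots,y_m^{\pm1}]$,
and symmetric polynomials in the $y_k$ are central. A computation in $\Ha_2$
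shows that $\Phi_k=T_ky_k-y_kT_k$ satisfies
\begin{equation}\label{PHI}
\Phi_ky_k=y_{k+1}\Phi_k,\quad\Phi_ky_{k+1}=y_k\Phi_k,\quad
\Phi_k^2=(\zeta y_k-y_{k+1})(\zeta y_{k+1}-y_k).
\end{equation}

By a module we mean a finite-dimensional module on which all eigenvalues of the
$y_k$ are powers of $\zeta$. This includes the finite-dimensional
$\AK_m(\bi)$-modules, since by (\ref{PHI}) the leftmost eigenvalue of another
kind could be moved down to $y_1$. For $w=r_1\cdots r_m$, let $M_w$ be the joint
generalised eigenspace for $(\zeta^{r_1},\ldots,\zeta^{r_m})$, and put
$$
\ch M=\sum_w(\dim M_w)\,w\in\Sh,\qquad\eps_r(M)=\eps_r(\ch M).
$$
All words of a simple module have the same content. We have
$\ch(M{\downarrow}_r)=e_r\,\ch M$, so $\JS(\bj)$ says that $\eps_r(D)\le j_r$
for all $r$.

Let $M\circ N$ be the module induced from $M\boxtimes N$. It is the direct sum
of the spaces $T_w\otimes(M\boxtimes N)$ over the shuffles $w$, and the $y_k$
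act triangularly on this sum. Hence $\ch(M\circ N)=\ch M\cdot\ch N$. A segment
is the character of a one-dimensional module on which $T_k=\zeta$, so $x_\psi$
is the character of an induced module $M(\psi)$.

Finally, $T_k\mapsto T_{m-k}$, $y_k\mapsto y_{m+1-k}^{-1}$ is an automorphism of
$\Ha_m$, called $\flat$ in \cite{LTV}. The module $M^\sharp$ obtained by
twisting $M$ with it has character $\sharp\,\ch M$.

\subsection{Representation theory}

The first two lemmas are due to Kato \cite{Kato} and to Grojnowski and Vazirani
\cite{GV,Gr}. We include their short proofs.

\begin{lemma}\label{KATO}
There is a unique simple module $K_a(r)$ of content $a\alpha_r$. It has
dimension $a!$, and $y_a$ has minimal polynomial $(y-\zeta^r)^a$ on it.
\end{lemma}
\Proof
Induce the character $T_k\mapsto\zeta$ from the finite Hecke algebra to $\Ha_a$.
The result is $\C[y_1^{\pm1},\ldots,y_a^{\pm1}]$, where $T_k-\zeta$ acts as
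$(y_{k+1}-\zeta y_k)\partial_k$, with $\partial_k$ the divided difference. Let
$K_a(r)$ be its quotient by the ideal of the homogeneous symmetric polynomials
of positive degree in the $y_k-\zeta^r$. This is the coinvariant algebra, which
has the stated dimension and minimal polynomial. As $\zeta\ne1$, the elements
$y_{k+1}-\zeta y_k$ are invertible in it, so a submodule is an ideal stable under
the $\partial_k$. A nonzero ideal contains the component of top degree, which
the longest product of the $\partial_k$ maps onto the constants. So $K_a(r)$ is
simple. Any simple module of this content has a common eigenvector for the
$y_k$, and so is a quotient of $r\circ\cdots\circ r$. This module has dimension
$a!$, hence equals $K_a(r)$.
\cqfd

Write $M[r^a]$ for the sum of the $M_w$ with $w$ ending in $r^a$. It is a module
over $\Ha_{m-a}\otimes\Ha_a$.

\begin{lemma}\label{GV}
Let $D$ be a simple $\Ha_m$-module and $a=\eps_r(D)$.

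{\rm (i)} We have $D[r^a]\cong D'\boxtimes K_a(r)$ with $D'$ simple, and $D$ is
determined by $a$ and $D'$. In particular $E_r\,\ch D=\ch D'$.

{\rm (ii)} For $m\ge1$, the minimal polynomial of $y_m$ on $D$ is
$\prod_s(y-\zeta^s)^{\eps_s(D)}$.

{\rm (iii)} The characters of the simple modules are linearly independent, and
form an $r$-good set for every $r$.
\end{lemma}
\Proof
(i) Take a simple submodule $L=D'\boxtimes K_a(r)$ of $D[r^a]$. By Frobenius
reciprocity, $D$ is a quotient of $X=D'\circ K_a(r)$. No word of $D'$ ends with
$r$, so the shuffle formula gives $X[r^a]=L$. Hence $D[r^a]=L$. Since $L$ is
simple and generates $X$, every proper submodule $Y$ of $X$ has $Y[r^a]=0$. So
the sum of these is proper, and $D$ is the only simple quotient of $X$.

(ii) Let $a\ge1$. The spaces $T_w\otimes L$, for the $\binom{m-1}{a-1}$ shuffles
$w$ fixing $m$, are killed by $(y_m-\zeta^r)^a$. By the shuffle formula their
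sum has the dimension of $X[r]$. So $(y_m-\zeta^r)^a$ kills $X[r]$ and $D[r]$,
while no smaller power kills $L$.

(iii) Given a nontrivial relation in degree $m\ge1$, choose $r$ such that the
maximum $a$ of $\eps_r$ on its terms is positive. By (i), applying $e_r^a$ gives
a nontrivial relation in degree $m-a$. Independence follows by induction, and
(i) gives the rest.
\cqfd

Let $\G=\bigoplus_\beta\G_\beta$ be the span of all characters, graded by
content. It is a subalgebra of $\Sh$, stable under the $e_r$. The next statement
is also in \cite{Gr}. The use of derivations lets us treat all $n$ at once.

\begin{lemma}\label{SERRE}
The operators $e_r$ on $\G$ satisfy the Serre relations of type $A_{n-1}^{(1)}$.
\end{lemma}
\Proof
Let $s\ne r$, $a=1+\delta_{r,s-1}+\delta_{r,s+1}$ and
$\beta=a\alpha_r+\alpha_s$. We must show that $S=({\rm ad}\,e_r)^ae_s$ kills
$\G$.

Suppose that a simple module $D$ of content $\beta$ has $\eps_r(D)=0$. Its only
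word is $r^as$, so $\Phi_a$ acts as zero, and $D\cong K_a(r)\boxtimes K_1(s)$ by
Lemma~\ref{GV}(i). By (\ref{PHI}), $(y_a-\zeta^{s-1})(y_a-\zeta^{s+1})$ kills
$K_a(r)$. But $\zeta^r$ is a root of this polynomial of multiplicity only $a-1$,
contrary to Lemma~\ref{KATO}.

By Lemma~\ref{GOOD}, the map $e_r:\G_\beta\to\G_{\beta-\alpha_r}$ is therefore
injective. Multiplication by the letter $r$ is an injection in the other
direction, since $e_r^{b+1}(r\cdot x)=(b+1)e_r^bx$ for $b=\eps_r(x)$. Hence
$\G_\beta=r\cdot\G_{\beta-\alpha_r}$. Now $S$ is a derivation lowering the
content by $\beta$, so it kills both factors, and $S\G_\beta=0$. Thus $S$ kills
the character of every $\Ha_{a+1}$-module. For an arbitrary module $M$, the
coefficient of a word $u$ in $S\,\ch M$ is $S\,\ch N$, where $N$ is the
$\Ha_{a+1}$-module $\bigoplus_{w\in I^{a+1}}M_{uw}$. So it vanishes too.
\cqfd

Let $U=U(\mathfrak n^-)$ be the negative part of the enveloping algebra of
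$A_{n-1}^{(1)}$, with components $U_\beta$ of weight $-\beta$. It is presented
by the generators $f_r$ and the Serre relations \cite[9.11]{Kac}. By
Lemma~\ref{SERRE}, the formula
\begin{equation}\label{PAIR}
\langle f_{r_1}\cdots f_{r_m},x\rangle
=\mbox{coefficient of $r_1\cdots r_m$ in $x$}
\end{equation}
defines an injection $\G_\beta\to U_\beta^*$.

The positive real roots are the contents of the segments of length not divisible
by $n$, each obtained once. The remaining positive roots $k\delta$ have
multiplicity $n-1$ \cite[7.4]{Kac}, whereas $n$ segments have content $k\delta$.
So, by the Poincar\'e-Birkhoff-Witt theorem,
$$
\sum_\beta(\dim U_\beta)\,e^\beta
=\prod_{k\ge1}(1-e^{k\delta})
\prod_{\sigma\ {\rm segment}}(1-e^{{\rm content}(\sigma)})^{-1}.
$$
Every multisegment is uniquely the union of an aperiodic one and of complete
sets $\{[r;k)\mid r\in I\}$, and such a set has content $k\delta$. Hence
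$\dim U_\beta$ is the number of aperiodic multisegments of content $\beta$.

We can now recover what we need from \cite{Ar,LTV,AJL}.

\begin{theorem}\label{CLASS}
The map $\G_\beta\to U_\beta^*$ is bijective. The simple modules have a
labelling $D(\psi)$ by the aperiodic multisegments such that
$$
D(\psi)^\sharp\cong D(\sharp\psi),\qquad\eps_r(D(\psi))=\eps_r(\psi),\qquad
E_r\,\ch D(\psi)=\ch D(E_r\psi).
$$
\end{theorem}
\Proof
Let $D(\psi)$ be a composition factor of $M(\psi)$ whose character contains
$w(\psi)$. By Lemma~\ref{WORD}, $\psi$ is the greatest multisegment $\chi$ such
that $D(\psi)$ is a composition factor of $M(\chi)$. So the $D(\psi)$ are
pairwise non-isomorphic. There are $\dim U_\beta\ge\dim\G_\beta$ of them of
content $\beta$. Hence they exhaust the simple modules, and $\G_\beta=U_\beta^*$.
The description of the label just given is invariant under $\sharp$, because
$\sharp x_\chi=x_{\sharp\chi}$. This proves the first formula.

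Fix $r$, and let $\psi$ be aperiodic. Each $x_\chi$ is a combination of the
$\ch D(\phi)$ with $\phi\ge\chi$. By Lemma~\ref{MIN}, $z_\psi$ is thus a nonzero
multiple of $\ch D(\psi)$ plus a combination of the $\ch D(\phi)$ with
$\phi>\psi$. So the $z_\psi$ with $\psi$ aperiodic form a second basis of $\G$,
and the transition matrix is triangular. This basis is $r$-good by
Lemmas~\ref{SIG} and~\ref{MIN}, with $\eps_r(z_\psi)=\eps_r(\psi)$ and
$E_rz_\psi=z_{E_r\psi}$.

Each of $z_\psi$ and $\ch D(\psi)$ occurs in the expansion of the other.
Applying Lemma~\ref{GOOD} to both bases, we get $\eps_r(D(\psi))=\eps_r(\psi)$.
Write $E_r\,\ch D(\psi)=\ch D(\phi)$. The same lemma shows that each of
$z_{E_r\psi}$ and $\ch D(\phi)$ occurs in the expansion of the other. By
triangularity, $\phi=E_r\psi$.
\cqfd

\subsection{The generalised Jantzen-Seitz problem}

Applied to $D^\sharp$, Lemma~\ref{GV}(ii) gives the minimal polynomial of $y_1$
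on $D$. It shows that
\begin{equation}\label{QUOT}
\mbox{$D$ is an $\AK_m(\bi)$-module}\iff
\eps_{-r}(D^\sharp)\le i_r\quad(r\in I).
\end{equation}
By Theorem~\ref{CLASS} and Proposition~\ref{CYL}(i), the simple
$\AK_m(\bi)$-modules are therefore the modules
$$
\tilde D(\bl):=D(\psi(\bl)),\qquad(\bl\in\Y(\La_\bi),\ |\bl|=m).
$$
Let $\deg D$ be the coefficient of $\alpha_0$ in the content of $D$, that is,
the number of nodes of colour $0$ in its label. Recall that
$\alpha_r=2\La_r-\La_{r-1}-\La_{r+1}+\delta_{r0}\delta$. For
$\La\in\sum_r\N\La_r$, the branching function is
$$
b^\La_{\La_\bj,\La_\bi}(z)
=\sum_kz^k\,[V(\La_\bj)\otimes V(\La_\bi):V(\La-k\delta)].
$$

\begin{theorem}\label{MAIN}
Let $\bl\in\Y(\La_\bi)$ with $|\bl|=m$, and let $\bj\in\N^I$.

{\rm (i)} $\tilde D(\bl)$ satisfies $\JS(\bj)$ if and only if
$\bl\in\Y(\La_\bj,\La_\bi)$.

{\rm (ii)} For $m\ge1$, the restriction of $\tilde D(\bl)$ to $\AK_{m-1}(\bi)$
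is simple if and only if $\bl$ satisfies the conditions of
Theorem~{\rm\ref{ONE}} for some $u\in I$.

{\rm (iii)} For $\bj\ne0$, the map $\tilde D(\bl)\mapsto\tilde D(\sharp\bl)$ is
a bijection from the simple $\AK_m(\bi)$-modules satisfying $\JS(\bj)$ to the
simple $\AK_m(\sharp\bj)$-modules satisfying $\JS(\sharp\bi)$. It is the twist
$D\mapsto D^\sharp$, and so preserves dimensions.

{\rm (iv)} With $D$ running through the simple modules of all the $\AK_m(\bi)$,
$$
\sum_{D\in\JS(\bj)}z^{\deg D}=\sum_\La b^\La_{\La_\bj,\La_\bi}(z),
$$
where $\La\in\sum_r\N\La_r$ runs through the weights congruent to
$\La_\bi+\La_\bj$ modulo $\sum_r\Z\alpha_r$.
\end{theorem}
\Proof
Part (i) follows from Theorem~\ref{CLASS} and Proposition~\ref{CYL}(ii). Part
(iii) then follows from Theorem~\ref{BIJ} and
$D(\psi)^\sharp\cong D(\sharp\psi)$.

(ii) If the restriction of $D$ is simple, then $y_m$ is a scalar by Schur's
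lemma, so $\sum_r\eps_r(D)=1$ by Lemma~\ref{GV}(ii). Conversely, if this sum is
$1$, the restriction is the module $D'$ of Lemma~\ref{GV}(i). For $m\ge1$, the
sum is $1$ exactly when $\bl\in\Y(\La_u,\La_\bi)$ for some $u$.

(iv) We follow the classical argument for the multiplicity formula of
\cite{PRV}. The module $W=V(\La_\bj)\otimes V(\La_\bi)$ is a direct sum of
simple highest weight modules \cite[10.7]{Kac}. So the multiplicities are the
dimensions of the weight spaces of $W/\mathfrak n^-W$. As a $U$-module,
$V(\La_\bj)=U/\sum_rUf_r^{j_r+1}$ \cite[10.4]{Kac}. Making $V(\La_\bi)$ into a
right module by the antipode, we get
$$
W/\mathfrak n^-W\cong V(\La_\bi)\otimes_UV(\La_\bj)
\cong U\Big/\Bigl(\sum_rf_r^{i_r+1}U+\sum_rUf_r^{j_r+1}\Bigr).
$$
Under (\ref{PAIR}), the dual of the component of content $\beta$ consists of the
$x\in\G_\beta$ in which no word begins with $r^{i_r+1}$ or ends with
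$r^{j_r+1}$, for any $r$. Apply Lemma~\ref{GOOD} to $x$ and to $\sharp x$. It
shows that this space has as a basis the simple characters lying in it. By
(\ref{QUOT}), these belong to the $\AK_m(\bi)$-modules of content $\beta$
satisfying $\JS(\bj)$. Their number is therefore the multiplicity of
$V(\La_\bi+\La_\bj-\beta)$ in $W$. This highest weight is of the form
$\La-k\delta$, with $\La\in\sum_r\Z\La_r$ and $k$ the coefficient of $\alpha_0$
in $\beta$. Summing over $\beta$ gives the formula.
\cqfd

\subsection{Labelling of modules}

It remains to compare notation. In \cite{FLOTW}, a simple module $D$ is labelled
by the vertex $\bmu$ of the crystal of \cite{JMMO} whose global basis vector is
the class of $D$ under Ariki's theorem. In that crystal, $\eps_r(\bmu)$ is the
number of normal nodes of colour $r$, and
$\tilde e_r^{\,\eps_r(\bmu)}\bmu=E_r\bmu$. By \cite[Lemma~5.1.1]{Ka}, we have
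$\eps_r(D)=\eps_r(\bmu)$, and the module $D'$ of Lemma~\ref{GV} has the label
$E_r\bmu$.

Our label $\bl$ of $D$ has the same two properties, by Theorem~\ref{CLASS} and
Proposition~\ref{CYL}(ii). For $m\ge1$, choose $r$ with $a=\eps_r(D)>0$. By
induction on $m$ we have $E_r\bl=E_r\bmu$, and applying $\tilde f_r^{\,a}$ gives
$\bl=\bmu$. So the two labellings coincide, and with them the sets
$\Y(\La_\bi)$ and $\Y(\La_\bj,\La_\bi)$. We do not revisit the realisation of
these modules as heads of Specht modules, which \cite{FLOTW} quotes from the
literature; see \cite{AJL}.

\begin{note}\rm
In \cite{FLOTW}, $\sharp$ is defined on paths, by substituting $\La_{k-r}$ for
$\La_r$ in the $k$th point. Summing the definition of the path of $\bl$ over the
columns, one finds that the $k$th point of its restricted path is
$$
\La_\bj+\sum_{t=0}^{l-1}\La_{v_t+k}
-\sum_rN_{r,k+1}(\psi(\bl))\,(2\La_r-\La_{r-1}-\La_{r+1}).
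$$
Since $N_{k-r,k+1}(\sharp\psi)=N_{r,k+1}(\psi)$, the substitution turns this
into the same expression for the multipartition $\sharp\bl$ of
Theorem~\ref{BIJ}. So the two bijections coincide as well.
\end{note}

\begin{thebibliography}{99}
\small

\bibitem{Ar} S. Ariki, On the decomposition numbers of the Hecke algebra of
$G(m,1,n)$, {\it J. Math. Kyoto Univ.} {\bf 36} (1996), 789--808.

\bibitem{AJL} S. Ariki, N. Jacon and C. Lecouvey, The modular branching rule for
affine Hecke algebras of type $A$, arXiv:0808.3915.

\bibitem{AK} S. Ariki and K. Koike, A Hecke algebra of
$(\Z/r\Z)\wr\mathfrak S_n$ and construction of its irreducible representations,
{\it Adv. Math.} {\bf 106} (1994), 216--243.

\bibitem{BK} A. Berenstein and D. Kazhdan, Geometric and unipotent crystals II:
from unipotent bicrystals to crystal bases, {\it Contemp. Math.} {\bf 433}
(2007), 13--88.

\bibitem{DD} B. Deng and J. Du, Monomial bases for quantum affine
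$\mathfrak{sl}_n$, arXiv:math/0307257.

\bibitem{Dr} J. Droschl, On modular representations of inner forms of
${\rm GL}_n$ over a local non-archimedean field, arXiv:2402.13969.

\bibitem{FLOTW} O. Foda, B. Leclerc, M. Okado, J.-Y. Thibon and T. A. Welsh,
Branching functions of $A_{n-1}^{(1)}$ and Jantzen-Seitz problem for Ariki-Koike
algebras, {\it Adv. Math.} {\bf 141} (1999), 322--365. Numbering as in
arXiv:q-alg/9710007.

\bibitem{Gr} I. Grojnowski, Affine $\mathfrak{sl}_p$ controls the representation
theory of the symmetric group and related Hecke algebras, arXiv:math/9907129.

\bibitem{GV} I. Grojnowski and M. Vazirani, Strong multiplicity one theorems for
affine Hecke algebras of type $A$, {\it Transform. Groups} {\bf 6} (2001),
143--155.

\bibitem{Ja} N. Jacon, On the parametrization of the simple modules for
Ariki-Koike algebras at roots of unity, {\it J. Math. Kyoto Univ.} {\bf 44}
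(2004), 729--767.

\bibitem{JL} N. Jacon and C. Lecouvey, Kashiwara and Zelevinsky involutions in
affine type $A$, arXiv:0901.0443.

\bibitem{JS} J. C. Jantzen and G. M. Seitz, On the representation theory of the
symmetric groups, {\it Proc. London Math. Soc.} {\bf 65} (1992), 475--504.

\bibitem{JMMO} M. Jimbo, K. C. Misra, T. Miwa and M. Okado, Combinatorics of
representations of $U_q(\widehat{\mathfrak{sl}}(n))$ at $q=0$,
{\it Comm. Math. Phys.} {\bf 136} (1991), 543--566.

\bibitem{Kac} V. G. Kac, {\it Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem{Ka} M. Kashiwara, Global crystal bases of quantum groups,
{\it Duke Math. J.} {\bf 69} (1993), 455--485.

\bibitem{Kato} S.-I. Kato, Irreducibility of principal series representations
for Hecke algebras of affine type, {\it J. Fac. Sci. Univ. Tokyo} {\bf 28}
(1981), 929--943.

\bibitem{LTV} B. Leclerc, J.-Y. Thibon and E. Vasserot, Zelevinsky's involution
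at roots of unity, arXiv:math/9806060.

\bibitem{PRV} K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan,
Representations of complex semi-simple Lie groups and Lie algebras,
{\it Ann. of Math.} {\bf 85} (1967), 383--429.

\bibitem{Ri} C. M. Ringel, The composition algebra of a cyclic quiver,
{\it Proc. London Math. Soc.} {\bf 66} (1993), 507--537.

\bibitem{Va} M. Vazirani, Parameterizing Hecke algebra modules:
Bernstein-Zelevinsky multisegments, Kleshchev multipartitions, and crystal
graphs, arXiv:math/0107052.

\bibitem{Ze} A. V. Zelevinsky, Induced representations of reductive $p$-adic
groups II, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 13} (1980), 165--210.

\end{thebibliography}

\end{document}
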